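\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\fp}{\operatorname{f.p.}\!}

\title{On the exact number of steady states\\ in bistable competition dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the bistable Lotka--Volterra competition system on an interval of length $L$ with no-flux boundary conditions. Its nonconstant steady states are known to bifurcate from the constant coexistence state. Whether the branches have turning points, and hence how many steady states there are, has remained open. We answer this question for all competition coefficients and all lengths when the two species have equal, or sufficiently close, ratios of diffusion rate to growth rate. There is an explicit $L_*$ such that, for $nL_*<L\le(n+1)L_*$, the system has exactly $2n$ nonconstant positive steady states, all nondegenerate. For equal diffusion and growth rates we also determine their Morse indices. The proof combines an indefinite variational structure, the convexity of the phase curve and an estimate for a time map. The case of widely different ratios is not settled here.
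\end{abstract}

\section{Introduction}

When each of two species suppresses its rival more strongly than itself, either of them can take over the habitat. Spatially segregated steady states then lie on the border between the two outcomes, and it is a basic problem to find all of them.

For the scalar bistable equation on an interval, this problem is solved by the time map; see Chafee and Infante \cite{CI} and Smoller and Wasserman \cite{SW}, and \cite{Ch,Sc} for general monotonicity criteria. For the Lotka--Volterra competition system, Kishimoto and Weinberger \cite{KW} proved that nonconstant steady states in a convex habitat are unstable, whereas Matano and Mimura \cite{MM} found stable ones in nonconvex habitats. Gui and Lou \cite{GL} obtained multiple coexistence states by global bifurcation when the two species have the same diffusion and growth rates. Dancer and Du \cite{DD} studied the limit of infinitely strong competition, and Li and Terracini \cite{LT} recently followed radial branches up to this limit.

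The one-dimensional problem was examined most closely by Kan-on \cite{K98,K03,K07}. Using the comparison principle, bifurcation theory and numerical verification, he showed that the global bifurcation structure resembles that of the scalar equation. To our knowledge, however, turning points (saddle-node bifurcations) on the branches have not been ruled out, so the number of steady states for a given length has remained unknown. The difficulty is that the stationary problem is a four-dimensional system, for which no time-map formula is available.

After scaling, the model takes the form
\begin{equation}\label{P}
\begin{cases}
u_t=u_{xx}+u(1-u-cv), & (x,t)\in(0,L)\times(0,\infty),\\
\tau v_t=d\,v_{xx}+v(1-bu-v), & (x,t)\in(0,L)\times(0,\infty),\\
u_x=v_x=0, & x=0,L.
\end{cases}
\end{equation}
Here $u$ and $v$ are the population densities. If the original diffusion rates are $d_1,d_2$ and the growth rates are $a_1,a_2$, then $d=(d_2/a_2)/(d_1/a_1)$ and $\tau=a_1/a_2$. Throughout the paper we assume the bistability condition
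\[
b>1,\qquad c>1 .
\]

Our aim is to count the steady states of \eqref{P} exactly. We do so for $d=1$, with no restriction on $b$, $c$ and $L$, and then for all $d$ near $1$, uniformly in $L$. The starting point is that for $d=1$ a linear change of unknowns turns the stationary problem into the Euler--Lagrange system of a functional which is concave in one unknown. Its second variation can therefore be bounded from below by that of a scalar oscillator moving along the phase curve. We show that this curve is convex, and that convexity makes the time map of the oscillator increasing, with an explicit margin.

Section 2 introduces the variational structure and applies it to the time-dependent problem. Section 3 states the main results. Section 4 proves the exact multiplicity for $d=1$, Section 5 computes the Morse indices, and Section 6 treats $d$ near $1$.

\section{Variational structure and large-time behavior}

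In this section $d=\tau=1$. Put $D=2bc-b-c>0$, $\beta=\sqrt{2bc(b+c-2)}$ and
\begin{equation}\label{zy}
z=\frac{\beta}{D}\{(b-1)u-(c-1)v\},\qquad y=\frac{b+c-2}{D}(bu+cv),
\end{equation}
\[
a=\frac{bc-1}{b+c-2},\qquad \gamma=\frac{b-c}{\beta}.
\]
Then $a>1$. Moreover $|\gamma|<1$, because $|b-c|$ is smaller than both $bc$ and $b+c-2$. Comparing coefficients gives
\begin{equation}\label{id}
u+v=y-\gamma z,\qquad \frac{b+c-2}{D}(bu^2+2bc\,uv+cv^2)=ay^2-\frac{z^2}{2}.
\end{equation}
The function $z$ satisfies $z_t=z_{xx}+z(1-u-v)$ (cf.\ \cite{GL}). Hence \eqref{P} becomes
\begin{equation}\label{P2}
z_t=z_{xx}+z(1+\gamma z-y),\qquad y_t=y_{xx}+y-ay^2+\frac{z^2}{2}.
\end{equation}
This is a skew-gradient system in the sense of Yanagida \cite{Y}. Indeed, $z_t=-\delta\mathcal E/\delta z$ and $y_t=\delta\mathcal E/\delta y$ for
\[
\mathcal E=\int_0^L\Bigl\{\frac{z_x^2-z^2}{2}-\frac{\gamma z^3}{3}+\frac{yz^2}{2}-\frac{y_x^2-y^2}{2}-\frac{ay^3}{3}\Bigr\}dx .
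\]
Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and the inner product of $L^2(0,L)$.

\begin{prop}\label{omega}
Let $d=\tau=1$. The $\omega$-limit set of any nonnegative solution of \eqref{P} is nonempty and connected, and consists of steady states.
\end{prop}

\begin{proof}
We may assume that the solution is not zero. It is bounded by the comparison principle, so its orbit for $t\ge1$ is precompact in $C^2$. Comparing $y$ with the logistic equation gives $\liminf_{t\to\infty}\min y\ge1/a$. Hence $1/y\le2a-1$ for large $t$. With $\xi=y_t/y$, \eqref{P2} yields
\begin{align*}
\frac{d}{dt}\int_0^L\frac{y_t^2}{y}\,dx
&=\int_0^L\Bigl\{-2y\xi_x^2-(3ay^2-y)\xi^2+2zz_t\xi-\frac{z^2\xi^2}{2}\Bigr\}dx\\
&\le2\|z_t\|^2-(a+1)\|y_t\|^2
\end{align*}
for large $t$. Since $d\mathcal E/dt=-\|z_t\|^2+\|y_t\|^2$, we obtain
\[
\frac{d}{dt}\Bigl(\mathcal E+\frac{2}{a+3}\int_0^L\frac{y_t^2}{y}\,dx\Bigr)\le-\frac{a-1}{a+3}\bigl(\|z_t\|^2+\|y_t\|^2\bigr).
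\]
Thus $\|z_t\|^2+\|y_t\|^2$ is integrable on $(1,\infty)$, and the assertion follows.
\end{proof}

\section{Main results on the stationary problem}

The steady states of \eqref{P} are the solutions of
\begin{equation}\label{sp}
\begin{cases}
u''+u(1-u-cv)=0, & 0<x<L,\\
d\,v''+v(1-bu-v)=0, & 0<x<L,\\
u'=v'=0, & x=0,L.
\end{cases}
\end{equation}
A nonnegative solution is either $(0,0)$, $(1,0)$, $(0,1)$, or positive in both components. The only positive constant solution is
\[
(u^*,v^*)=\Bigl(\frac{c-1}{bc-1},\frac{b-1}{bc-1}\Bigr).
\]
Let $m_*$ be the positive root of $(m+u^*)(dm+v^*)=bc\,u^*v^*$, and put $L_*=\pi/\sqrt{m_*}$. For $d=1$ we have
\[
m_*=1-\frac1a,\qquad L_*=\pi\sqrt{\frac{bc-1}{(b-1)(c-1)}} .
\]
We call a positive solution \emph{increasing} if $u'>0>v'$ in $(0,L)$. We call it \emph{nondegenerate} if the linearized system
\begin{equation}\label{lin}
\varphi''+(1-2u-cv)\varphi-cu\psi=0,\qquad d\,\psi''-bv\varphi+(1-bu-2v)\psi=0
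\end{equation}
has only the zero solution under the Neumann boundary conditions.

\begin{thm}\label{thm1}
Let $d=1$ and $b,c>1$.
\begin{enumerate}[{\rm(i)}]
\item Problem \eqref{sp} has an increasing solution if and only if $L>L_*$. This solution is unique, depends smoothly on $L$, and tends to $(u^*,v^*)$ as $L\searrow L_*$.
\item If $nL_*<L\le(n+1)L_*$ with an integer $n\ge0$, then \eqref{sp} has exactly $2n$ nonconstant positive solutions $E_k^\pm$, $1\le k\le n$. Here $E_k^+$ and $E_k^-$ are obtained by successive reflections from the increasing solution on $[0,L/k]$ and from its mirror image, respectively.
\item Every nonconstant positive solution is nondegenerate.
\end{enumerate}
\end{thm}

The bifurcation diagram thus consists of one pitchfork at each $L=kL_*$, with no turning points, no secondary bifurcations and no isolated branches. In biological terms, $L_*$ is the exact habitat length above which the species can segregate in a stationary way, and each admissible number of interfaces is realized by exactly two patterns.

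\begin{thm}\label{thm2}
Let $d=\tau=1$ and $nL_*<L\le(n+1)L_*$. Then each $E_k^\pm$ is a hyperbolic equilibrium of \eqref{P} with exactly $k$ unstable eigenvalues, counted with algebraic multiplicity, and these are real. Moreover, every nonnegative solution of \eqref{P} converges to one of the $2n+4$ nonnegative steady states.
\end{thm}

The exact count persists when $d\ne1$, although the change of unknowns \eqref{zy} then no longer gives a variational problem.

\begin{thm}\label{thm3}
For any $b_0,c_0>1$ there is $\delta>0$ such that {\rm(i)--(iii)} of Theorem \ref{thm1} hold, for all $L>0$, whenever $|b-b_0|+|c-c_0|+|d-1|<\delta$.
\end{thm}

In comparison with \cite{GL,K98,K03,K07}, the new information is the uniqueness and nondegeneracy along the whole of each branch. The proofs use no numerical verification. We do not know whether Theorem \ref{thm1} holds for every $d>0$. By Proposition \ref{count} below, this question reduces to the nondegeneracy of increasing solutions.

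\section{Proof of Theorem \ref{thm1}}

\subsection{A priori estimates and the shape of positive solutions}

In this subsection $d>0$ is arbitrary. Arguments of this kind go back to Kan-on \cite{K98,K03}; we give the proofs for completeness. Solutions are extended to $\mathbb R$ by even reflections.

The maximum principle gives $u,v\le1$. At a minimum point of $u+dv$ we have $u+v\le u^2+(b+c)uv+v^2\le\max\{b,c\}(u+v)^2$. Hence every positive solution satisfies
\begin{equation}\label{ape}
u,v\le1,\qquad u+dv\ge\frac{\min\{1,d\}}{\max\{b,c\}}.
\end{equation}
For a solution of \eqref{lin}, the vector $X=(\varphi/u,\ u\varphi'-u'\varphi,\ \psi/v,\ v\psi'-v'\psi)$ satisfies
\begin{equation}\label{X}
\begin{aligned}
X_1'&=X_2/u^2,& X_2'&=u^2(uX_1+cvX_3),\\
X_3'&=X_4/v^2,& dX_4'&=v^2(buX_1+vX_3).
\end{aligned}
\end{equation}
Any system of this form with positive coefficients has the following property:
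\begin{itemize}
\item[(P)] If $X(x_0)\ge0$ and $X(x_0)\ne0$, then all components of $X$ are positive and strictly increasing for $x>x_0$.
\end{itemize}

\begin{lem}\label{shape}
Every nonconstant positive solution of \eqref{sp} is obtained by successive reflections from an increasing solution on $[0,L/k]$, or from its mirror image, for some $k\ge1$.
\end{lem}

\begin{proof}
Fix $x_0$ and put $(\tilde u,\tilde v)(x)=(u,v)(2x_0-x)$. The periodic vector
\[
X=(u/\tilde u-1,\ \tilde uu'-\tilde u'u,\ v/\tilde v-1,\ \tilde vv'-\tilde v'v)
\]
satisfies $X_1'=X_2/\tilde u^2$, $X_2'=u\tilde u(\tilde uX_1+c\tilde vX_3)$, and analogous equations for $X_3,X_4$. Also $X(x_0)=(0,2uu',0,2vv')(x_0)$. Applying (P) to $\pm X$, we see that either $u'(x_0)v'(x_0)<0$, or $u'(x_0)=v'(x_0)=0$ and the solution is symmetric about $x_0$. The zeros of $u'$ are isolated by analyticity. By the symmetry they are equally spaced.
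\end{proof}

System \eqref{lin} is cooperative in $(\varphi,-\psi)$. Let $\lambda_0$ be the principal eigenvalue of the operator given by its left-hand sides, under the Neumann conditions. The next lemma contains a case of the instability theorem of \cite{KW}.

\begin{lem}\label{unst}
An increasing solution satisfies $u''(0)>0>u''(L)$, $v''(0)<0<v''(L)$ and $\lambda_0>0$.
\end{lem}

\begin{proof}
The pair $(u',-v')$ is a positive solution of the cooperative system and vanishes at $0$ and $L$. Hopf's lemma gives the inequalities at the endpoints. Testing with the positive adjoint eigenfunction $(\varphi^*,\psi^*)$, we get
\[
\lambda_0\int_0^L(\varphi^*u'-\psi^*v')\,dx=-\bigl[\varphi^*u''-d\,\psi^*v''\bigr]_0^L>0.\qedhere
\]
\end{proof}

\begin{lem}\label{cpt}
Let $(b_j,c_j,d_j)\to(b,c,d)$, and let $(u_j,v_j)$ be corresponding increasing solutions on $[0,L_j]$.
\begin{enumerate}[{\rm(a)}]
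\item If $(u_j,v_j)\to(u^*,v^*)$ uniformly on intervals $I_j\subset[0,L_j]$, then $\limsup|I_j|\le L_*$. If $I_j=[0,L_j]$, then $L_j\to L_*$.
\item If $L_j\to L_\infty<\infty$, then a subsequence, rescaled to $[0,1]$, converges in $C^2$. The limit is either an increasing solution for the length $L_\infty>0$, or $(u^*,v^*)$. In the latter case $L_\infty=L_*$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The positive pair $W_j=(u_j',-v_j')$ solves $W_j''+\mathbf B_j(x)W_j=0$, where
\[
\mathbf B_j\to\mathbf B=\begin{pmatrix}-u^*&cu^*\\ bv^*/d&-v^*/d\end{pmatrix}\quad\text{uniformly on }I_j .
\]
The eigenvalue $m_*$ of $\mathbf B$ has a positive left eigenvector $e$. Thus $\Theta_j=e\cdot W_j>0$ solves $\Theta_j''+(m_*+o(1))\Theta_j=0$ on $I_j$, and it vanishes at $0$ and $L_j$. Sturm's comparison theorem gives both assertions.

(b) Compactness follows from \eqref{ape}. Integrating \eqref{sp} shows that each of $1-u_j-c_jv_j$ and $1-b_ju_j-v_j$ vanishes somewhere. Hence a constant limit equals $(u^*,v^*)$, and (a) applies. A nonconstant limit is a positive, weakly monotone solution with $L_\infty>0$. It is increasing by Lemma \ref{shape}.
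\end{proof}

\subsection{Convexity of the phase curve}

In Subsections 4.2--4.4 we let $d=1$. A positive solution satisfies
\begin{equation}\label{sp2}
z''=-zg,\quad g:=1+\gamma z-y,\qquad y''=ay^2-y-\frac{z^2}{2}.
\end{equation}
At a minimum point of $y$ we find $y\ge1/a$. The sum $s=u+v$ satisfies $s''=s(s-1)+(b+c-2)uv$, so $s<1$. Therefore
\begin{equation}\label{gy}
y\ge1/a,\qquad g=1-u-v>0 .
\end{equation}

Fix an increasing solution. Then $z'>0$ in $(0,L)$, and Lemma \ref{unst} gives $z''(0)>0>z''(L)$. Hence
\[
z_-:=z(0)<0<z(L)=:z_+ .
\]
We use $z$ as a coordinate on the phase curve, as is done for standing fronts, e.g., in \cite{MXZ}. Primes always denote derivatives in $x$. The solution is analytic and even about both endpoints, so $y$, $g$ and
\[
P:=(z')^2,\qquad S:=y_z=y'/z'
\]
are analytic functions of $z\in[z_-,z_+]$. They satisfy
\[
P_z=-2zg,\qquad g_z=\gamma-S .
\]
The function $P$ has simple zeros at $z_\pm$ and attains its maximum $P_0:=P(0)$ at $z=0$.

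Differentiating \eqref{sp2} gives
\begin{equation}\label{third}
z'''=(y-1-2\gamma z)z'+zy',\qquad y'''=(2ay-1)y'-zz'.
\end{equation}
Since $(PS')'=y'''z'-y'z'''$, it follows that
\begin{equation}\label{Seq}
(PS')'=P\bigl\{(2a-1)yS-z(1-2\gamma S+S^2)\bigr\}.
\end{equation}
Note that $1-2\gamma S+S^2>0$. Exchanging $(u,b)$ with $(v,c)$ and $x$ with $L-x$ gives another increasing solution, with $(z,\gamma,S)$ replaced by $(-z,-\gamma,-S)$. We refer to this as \emph{the symmetry}.

\begin{lem}\label{convex}
We have $|S|<1$ on $[z_-,z_+]$ and $S_z>0$ on $(z_-,z_+)$.
\end{lem}

\begin{proof}
By \eqref{zy}, there are $\sigma_-<0<\sigma_+$ such that $y-\sigma_+z$ and $y-\sigma_-z$ are positive multiples of $v$ and $u$, respectively. Hence $y>\sigma_\pm z$ and $\sigma_-\le S\le\sigma_+$, and so $y-Sz>0$. On the ray $v=0$, \eqref{id} gives $ay^2-z^2/2=y(y-\gamma z)$, that is,
\begin{equation}\label{sig}
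2(a-1)\sigma_+^2+2\gamma\sigma_+=1 .
\end{equation}

Consider a point where $S$ attains a positive maximum. There the expression in braces in \eqref{Seq} is nonpositive. This also holds at an endpoint, where that expression equals $3S''$. Thus $z>0$ at this point, and $y>\sigma_+z$ implies
\[
S^2-\{2\gamma+(2a-1)\sigma_+\}S+1>0 .
\]
By \eqref{sig}, the roots of this quadratic are $\sigma_+$ and $1/\sigma_+$. As $S\le\sigma_+$, we obtain $S<\min\{\sigma_+,1/\sigma_+\}\le1$. The symmetry gives $S>-1$.

Put $K=PS'$, so that $K(0)=K(L)=0$. By \eqref{Seq}, $K'$ is a positive multiple of
\[
\Psi(S)-\rho,\qquad \Psi(S):=\frac{S}{1-2\gamma S+S^2},\quad \rho:=\frac{z}{(2a-1)y}.
\]
Here $\Psi$ is increasing on $(-1,1)$, and $\rho'>0$ because $y-Sz>0$. Suppose that $K<0$ on an interval at whose ends $K$ vanishes. Then $\Psi(S)-\rho$ decreases there, so $K'$ cannot pass from negative to positive values. This is a contradiction, and hence $K\ge0$. At an interior zero of $K$ we would have $S'=K'=0$ and therefore $K''<0$, which is impossible.
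\end{proof}

In particular, $g$ is a strictly concave function of $z$.

\subsection{Estimates for the time map}

Let $\Phi$ be piecewise smooth. If $\int\Phi P^{-3/2}dz$ is cut off at distance $\delta$ from $z_-$ or $z_+$, it has the form $C_1\delta^{-1/2}+C_2+O(\delta^{1/2})$. We call $C_2$ its finite part and denote it by $\fp\int$. If we instead cut off $\int\Phi P^{-1}dx$ at distance $\varepsilon$ from $0$ or $L$, we get $C_3/\varepsilon+C_2+O(\varepsilon)$ with the same $C_2$, because $z$ is even about the endpoints. Set
\[
M(t)=\fp\int_{z_-}^tP^{-3/2}dz,\qquad N(t)=\fp\int_t^{z_+}P^{-3/2}dz,\qquad \Sigma=-M(t)-N(t).
\]
The number $\Sigma$ does not depend on $t$. It is the derivative, with respect to the energy, of the half-period of the scalar oscillator $z''+zg(z)=0$. If $\Phi$ is also continuous, integration by parts gives
\begin{equation}\label{parts}
\begin{aligned}
\fp\int_{z_-}^t\Phi P^{-3/2}dz&=\Phi(t)M(t)-\int_{z_-}^t\Phi_zM\,dz,\\
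\fp\int_t^{z_+}\Phi P^{-3/2}dz&=\Phi(t)N(t)+\int_t^{z_+}\Phi_zN\,dz .
\end{aligned}
\end{equation}

\begin{lem}\label{period}
Let $\omega=(z-z_-)(z_+-z)$. Then
\[
\Sigma\ge\frac{z_+|z_-|}{4P_0^{5/2}}\int_{z_-}^{z_+}S_z\,\omega\,dz>0 .
\]
\end{lem}

\begin{proof}
Write $P=\omega h$ with $h>0$. Let $\bar h$ be the affine function that agrees with $h$ at $z_\pm$, and put $E=P-\omega\bar h$. Then $E$ has double zeros at $z_\pm$, and
\[
E_{zzzz}=P_{zzzz}=6S_z+2zS_{zz}.
\]

We first show that $E\ge0$. Let $\Gamma(z,t)$ be the Green function of $d^4/dz^4$ with clamped ends. Integration by parts gives
\[
E(z)=2\int_{z_-}^{z_+}\{2\Gamma(z,t)-t\,\Gamma_t(z,t)\}\,S_z(t)\,dt .
\]
On the unit interval, the Green function is $\frac16t^2(1-s)^2(3s-t-2st)$ for $t\le s$, and it is symmetric in $(s,t)$. Its quotient by $t^2$ is decreasing in $t$. This is clear for $t\le s$. For $t\ge s$, the logarithmic derivative of the quotient is
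\[
-\frac{2}{t(1-t)}+\frac1{t-s/(3-2s)}<0,
\]
since $t-s/(3-2s)\ge t-t/(3-2t)\ge\frac23t(1-t)$. Consequently $(t-z_-)\Gamma_t\le2\Gamma$, and by reflection $(t-z_+)\Gamma_t\le2\Gamma$. As $z_-<0<z_+$, we get $t\Gamma_t\le2\Gamma$. Hence $E\ge0$ by Lemma \ref{convex}.

Next, let $\chi$ be the affine function that agrees with $h^{-3/2}$ at $z_\pm$. By convexity, $\chi\ge\bar h^{-3/2}$. The function $\chi\omega^{-3/2}$ is the derivative of $\omega^{-1/2}$ times an affine function, so its finite-part integral over $(z_-,z_+)$ is zero. Therefore
\[
\Sigma=\int(\chi-h^{-3/2})\omega^{-3/2}dz\ge\int\{(P-E)^{-3/2}-P^{-3/2}\}\,dz\ge\frac{3}{2P_0^{5/2}}\int E\,dz .
\]
Finally,
\[
\int E\,dz=\frac1{24}\int\omega^2E_{zzzz}\,dz=\frac16\int S_z\,\omega\,(\omega-z\omega_z)\,dz,
\]
and $\omega-z\omega_z=z^2+z_+|z_-|$.
\end{proof}

The function $M$ increases from $-\infty$ to $\infty$, and $N$ decreases from $\infty$ to $-\infty$. Define $p$ and $q$ by
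\[
N(p)=0,\qquad M(q)=0 .
\]
Since $M(p)=-\Sigma<0$, we have $p<q$. The next lemma shows that $\Sigma$ absorbs the only unfavorable term that will appear in the second variation.

\begin{lem}\label{margin}
Assume that $p>0$ and $S(p)>0$, and put
\[
\theta=\frac{S(p)\sqrt{P_0}\,p^3}{6P(p)^{3/2}} .
\]
Then $\theta<1$ and $\dfrac{\theta}{1-\theta}\,\dfrac{p}{P(p)^{3/2}}<\Sigma$.
\end{lem}

\begin{proof}
Put $g_0=g(0)$, $\kappa=g_z(0)$ and $w=\sqrt{P_0/g_0}$.

\emph{Step 1: an upper bound for $p$.} The function $R=P+z^2g$ satisfies $R_z=z^2g_z$ and $RP^{-3/2}=(z/\sqrt P)_z$. So \eqref{parts} with $t=p$ gives
\begin{equation}\label{pid}
\frac{p}{\sqrt{P(p)}}=\int_p^{z_+}z^2g_z|N|\,dz .
\end{equation}
As $g_z$ is decreasing, it follows that $\kappa>g_z(p)>0$. Let $r\in(p,z_+]$ be the maximum point of $g$. On $[0,r]$ we have $g\ge g_0$, and hence $P(z)\ge g_0(r^2-z^2)$. This gives $r\le w$ and
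\[
|N(z)|\le\frac{z}{g_0^{3/2}r^2\sqrt{r^2-z^2}}\qquad(p\le z<r).
\]
Since $g_z\le0$ beyond $r$, \eqref{pid} yields $p\le\frac23\kappa r\,g_0^{-3/2}\sqrt{P(p)}$.

For $z<0$ we have $0<g\le g_0+\kappa z$. Hence
\[
P_0=2\int_{z_-}^0|z|g\,dz\le\min\Bigl\{g_0z_-^2,\ \frac{g_0^3}{3\kappa^2}\Bigr\},
\]
that is, $w\le|z_-|$ and $\kappa w\le g_0/\sqrt3$. Since $2/(3\sqrt3)<2/5$, we obtain
\begin{equation}\label{pest}
p\le\frac25\,r\sqrt{P(p)/P_0}.
\end{equation}
On $[0,p]$ we have $g\le g_0+\kappa w\le2g_0$. Thus $P_0-P(p)\le2g_0p^2\le\frac8{25}P(p)$, and in particular
\begin{equation}\label{Pest}
P_0\le2P(p).
\end{equation}

\emph{Step 2: the increase of $S$.} Put $t_0=-w/2$ and $\mu=S(p)-S(t_0)>0$. We claim that
\begin{equation}\label{muest}
S(p)\le6\mu,\qquad \mu w\le2g_0 .
\end{equation}
The first inequality is trivial if $S(t_0)\le0$, so let $S(t_0)>0$. By \eqref{gy}, $(2a-1)y\ge2-1/a\ge2g_0$. On $[t_0,0]$ we also have $P\ge P_0-g_0z^2\ge\frac34P_0$. So \eqref{Seq}, written in the variable $z$, gives
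\[
(P^{3/2}S_z)_z\ge\sqrt P\,(2a-1)yS\ge\sqrt{3P_0}\,g_0S(t_0)\qquad\text{on }[t_0,0].
\]
Hence $S_z\ge\sqrt3\,S(t_0)(z-t_0)/w^2$ there. Integrating, we find $\mu\ge\sqrt3\,S(t_0)/8\ge S(t_0)/5$, which is the first inequality.

On $[z_-,t_0]$ we have $g_z\ge g_z(p)+\mu>\mu$. Therefore $0<g(z_-)\le g_0-\mu w/2$, which is the second inequality.

\emph{Step 3: conclusion.} We know that $t_0\ge z_-/2$ and $p\le\frac25z_+$, so $\omega\ge\frac12z_+|z_-|$ on $[t_0,p]$. Since $z_+\ge r$ and $|z_-|\ge w\ge r$, Lemma \ref{period} gives
\[
\Sigma\ge\frac{\mu r^4}{8P_0^{5/2}} .
\]
On the other hand, \eqref{pest}--\eqref{muest} give
\[
\theta\le\frac8{125}\frac{\mu r^3}{P_0}\le\frac8{125}\frac{\mu w}{g_0}<\frac17,\qquad \frac{p}{P(p)^{3/2}}\le\frac45\frac{r}{P_0^{3/2}} .
\]
The assertion follows from $\frac76\cdot\frac8{125}\cdot\frac45<\frac18$.
\end{proof}

\subsection{Nondegeneracy of increasing solutions}

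For any positive solution, consider the Neumann operators
\[
A=-\partial_x^2+y-1-2\gamma z,\qquad B=-\partial_x^2+2ay-1 .
\]
By \eqref{gy}, $B\ge1$. The linearization of \eqref{P2} is $\mathcal L(\zeta,\eta)=(-A\zeta-z\eta,\ z\zeta-B\eta)$. The second variation of $\mathcal E$ is
\[
\mathcal Q(\zeta,\eta)=\int_0^L\bigl\{(\zeta')^2+(y-1-2\gamma z)\zeta^2+2z\zeta\eta-(\eta')^2-(2ay-1)\eta^2\bigr\}dx .
\]
As is customary for skew-gradient systems, we eliminate $\eta$ by maximization:
\[
Q(\zeta):=\max_{\eta\in H^1}\mathcal Q(\zeta,\eta).
\]
This is the quadratic form of the self-adjoint operator $A+zB^{-1}z$. Its \emph{index} and \emph{nullity} are the numbers of negative and zero eigenvalues of this operator.

\begin{lem}\label{spec}
All eigenvalues of $\mathcal L$ with $\operatorname{Re}\lambda\ge0$ are real and semisimple. The number of positive eigenvalues is the index of $Q$, and $\dim\operatorname{Ker}\mathcal L$ is the nullity of $Q$.
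\end{lem}

\begin{proof}
By \eqref{sp2}, $B(y-1/a)=z^2/2+a(y-1/a)^2$. Hence $B^{-1}z^2\le2(y-1/a)\le(2ay-1)/a$. The operator $B^{-1}$ has a positive kernel, and $|(B+\lambda)^{-1}f|\le B^{-1}|f|$ for $\operatorname{Re}\lambda\ge0$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{schur}
\|(B+\lambda)^{-1}z\zeta\|^2\le\int_0^L(B^{-1}z^2)(B^{-1}|\zeta|^2)\,dx\le\frac1a\int_0^L(2ay-1)B^{-1}|\zeta|^2dx=\frac{\|\zeta\|^2}{a}.
\end{equation}
The operator $\mathcal L$ is symmetric with respect to the Hermitian form $\|\zeta\|^2-\|\eta\|^2$. An eigenvector with $\operatorname{Re}\lambda\ge0$ has $\eta=(B+\lambda)^{-1}z\zeta$, so this form is positive on it by \eqref{schur}. This excludes nonreal eigenvalues and Jordan chains.

For $\lambda\ge0$, the eigenspace of $\mathcal L$ is isomorphic to the kernel of $T_\lambda=A+\lambda+z(B+\lambda)^{-1}z$. By \eqref{schur}, $dT_\lambda/d\lambda\ge1-1/a>0$. Thus every eigenvalue of $T_\lambda$ increases strictly to $\infty$, and the lemma follows.
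\end{proof}

\begin{prop}\label{key}
For an increasing solution there are a point $x_*\in(0,L)$ and a piecewise smooth function $\tilde S$, continuous except possibly at $x_*$, such that
\[
\mathcal Q(\zeta,\tilde S\zeta)>0\quad\text{for all }\zeta\in H^1(0,L)\setminus\{0\}\text{ with }\zeta(x_*)=0 .
\]
\end{prop}

\begin{proof}
Let $z_1\in[z_-,z_+]$ be the point such that $S<0$ for $z<z_1$ and $S>0$ for $z>z_1$. Since $p<q$, the symmetry allows us to assume $z_1\le q$. Put $z_*=\max\{z_1,p\}\le q$, and let $x_*$ be the point where $z=z_*$. Define
\[
J=\{x:z_1\le z(x)\le z_*\},\qquad \tilde S=0\ \text{on }J,\qquad \tilde S=S\ \text{elsewhere},
\]
and $G=P(1-\tilde S^2)$. By Lemma \ref{convex}, $G>0$ in $(0,L)$.

\emph{Step 1: reduction to a scalar form.} If $\zeta=\alpha z'$ and $\eta=\hat\alpha y'$, then by \eqref{third} the integrand of $\mathcal Q$ equals
\[
(z')^2(\alpha')^2-(y')^2(\hat\alpha')^2-zz'y'(\alpha-\hat\alpha)^2+(z'z''\alpha^2-y'y''\hat\alpha^2)' .
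\]
For $\eta=\tilde S\zeta$ we have $\hat\alpha=0$ on $J$ and $\hat\alpha=\alpha$ elsewhere. The last bracket is then $G'\alpha^2/2$. It is continuous in $(0,L)$, because $y'=0$ at $z_1$ if $z_1$ is interior, and $\alpha(x_*)=0$. The third term is present only on $J$, and it is nonnegative where $z\le0$.

It remains to estimate that term on $J_+=J\cap\{z>0\}$. This set has positive length only if $z_*=p>\max\{0,z_1\}$, and then Lemma \ref{margin} applies. On $J_+$ we have $G=P$ and
\[
\alpha^2\le\frac{p-z}{P(p)^{3/2}}\int_{J_+}G(\alpha')^2dx .
\]
Since $zz'y'\,dx=zS\sqrt P\,dz$ and $\int_0^pz(p-z)\,dz=p^3/6$, it follows that
\[
\int_{J_+}zz'y'\alpha^2dx\le\theta\int_{J_+}G(\alpha')^2dx .
\]
In this case put $\hat G=(1-\theta)G$ on $J_+$ and $\hat G=G$ elsewhere. In all other cases put $\hat G=G$. Then
\begin{equation}\label{red}
\mathcal Q(\zeta,\tilde S\zeta)\ge\liminf_{\varepsilon\to0}\Bigl\{\int_\varepsilon^{L-\varepsilon}\hat G(\alpha')^2dx+\frac12\bigl[G'\alpha^2\bigr]_\varepsilon^{L-\varepsilon}\Bigr\}.
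\end{equation}

\emph{Step 2: the signs of two finite parts.} We claim that
\[
I_-:=\fp\int_0^{x_*}\frac{dx}{\hat G}<0,\qquad I_+:=\fp\int_{x_*}^L\frac{dx}{\hat G}<0 .
\]
Apply \eqref{parts} with $\Phi=1/(1-\tilde S^2)$. On $(z_*,z_+)$ we have $\Phi_z>0$ and $N<0$, and moreover $N(z_*)\le0$. Hence $I_+<0$. On the other side,
\[
\fp\int_0^{x_*}\frac{dx}{G}=M(z_*)-\int_{z_-}^{z_1}\Phi_zM\,dz,
\]
where $\Phi_z<0$ and $M<0$ on $(z_-,z_1)$. If $z_*=z_1$, this interval is nonempty and $M(z_*)\le0$, so $I_-<0$. If $z_*=p>z_1$, the right-hand side is at most $M(p)=-\Sigma$. Replacing $G$ by $\hat G$ adds either nothing or at most $\frac\theta{1-\theta}\,pP(p)^{-3/2}$. So $I_-<0$ by Lemmas \ref{period} and \ref{margin}.

\emph{Step 3: positivity.} Near $x=0$ we have $\hat G=G=G_0x^2+O(x^4)$ with $G_0>0$. Hence $\frac12G'(\varepsilon)=G_0\varepsilon+O(\varepsilon^3)$ and
\[
\int_\varepsilon^{x_*}\frac{dx}{\hat G}=\frac1{G_0\varepsilon}+I_-+O(\varepsilon).
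\]
Since $\alpha(x_*)=0$, the Cauchy--Schwarz inequality gives
\[
\int_\varepsilon^{x_*}\hat G(\alpha')^2dx-\frac12G'(\varepsilon)\alpha(\varepsilon)^2\ge\{-G_0^2I_-\varepsilon^2+O(\varepsilon^3)\}\,\alpha(\varepsilon)^2\ge0
\]
for small $\varepsilon$. The same argument applies on $(x_*,L)$, so the right-hand side of \eqref{red} is nonnegative.

Finally, choose a compact interval $I\subset(0,L)$ on which $\alpha'\not\equiv0$. If $\hat G$ is multiplied on $I$ by $1-\delta$ with a small $\delta>0$, then $I_\pm$ remain negative and the argument above still applies. Therefore $\mathcal Q(\zeta,\tilde S\zeta)\ge\delta\int_I\hat G(\alpha')^2dx>0$.
\end{proof}

By Proposition \ref{key}, $Q$ is positive on a subspace of codimension one. So its index and nullity add up to at most one. By Lemmas \ref{unst} and \ref{spec}, the index is at least one. Hence the nullity is zero, and \emph{every increasing solution is nondegenerate when $d=1$}.

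\subsection{Bifurcation structure of positive solutions}

The following proposition completes the proof of Theorem \ref{thm1}.

\begin{prop}\label{count}
Fix $b,c>1$ and $d>0$. If all increasing solutions, for all $L>0$, are nondegenerate, then {\rm(i)--(iii)} of Theorem \ref{thm1} hold.
\end{prop}

\begin{proof}
Rescale the interval to $[0,1]$, and let $\nu(L)$ be the number of increasing solutions. By Lemma \ref{unst}, a solution that is $C^2$-close to an increasing one is increasing. The implicit function theorem and Lemma \ref{cpt}(b) then show that $\nu$ is finite and locally constant on $(0,\infty)\setminus\{L_*\}$, and that $\nu=0$ for small $L$. Hence $\nu=0$ on $(0,L_*)$. Also $\nu(L_*)=0$, since a solution for $L=L_*$ could be continued to $L<L_*$. By Lemma \ref{cpt}(b), all increasing solutions with $L$ near $L_*$ are therefore close to $(u^*,v^*)$.

The eigenvalues of $\mathbf B$ are $m_*$ and a negative number. So the kernel of the linearization at $(u^*,v^*)$ for $L=L_*$ is spanned by $\mathbf e\cos\pi x$, where $\mathbf e=(-e_1,e_2)$ with $e_1,e_2>0$. The transversality condition holds because $m_*$ is a nonzero simple eigenvalue. By the Crandall--Rabinowitz theorem \cite[Theorem 1.7]{CR}, the nearby nonconstant solutions form a smooth curve
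\[
L=L(s),\qquad (u,v)=(u^*,v^*)+s\,\mathbf e\cos\pi x+o(s)\quad\text{in }C^2 .
\]
They are increasing precisely for $s>0$. For such $s$ we have $L'(s)\ne0$, since otherwise $\partial_s(u,v)$ would be a nonzero solution of the linearized problem. Thus $\nu=1$ just above $L_*$, and hence on $(L_*,\infty)$. This proves (i), and (ii) follows from Lemma \ref{shape}.

To prove (iii), consider $E_k^\pm$ and put $\ell=L/k$. Let $\mathbf T$ be the monodromy matrix of \eqref{X} over the period $2\ell$. By (P), $\mathbf T$ has positive entries and $\mathbf TX>X$ for $X>0$. So it has an eigenvalue $\Lambda>1$. The coefficients are even, so $\mathbf T^{-1}$ is conjugate to $\mathbf T$, and $1/\Lambda$ is an eigenvalue too. The solution $(u',v')$ gives the eigenvalue $1$, and $\det\mathbf T=1$. The eigenvalues are therefore $\Lambda,1/\Lambda,1,1$, and $\mathbf T^kX=X$ implies $\mathbf TX=X$.

A Neumann solution of \eqref{lin} on $[0,L]$ extends to an even $2k\ell$-periodic solution. By the above it is $2\ell$-periodic, so it satisfies the Neumann conditions on $[0,\ell]$. It vanishes by hypothesis.
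\end{proof}

\section{Proof of Theorem \ref{thm2}}

By Theorem \ref{thm1}(iii) and Lemma \ref{spec}, $E_k^\pm$ is hyperbolic and its unstable eigenvalues are real. Their number is the index of $Q$.

Apply Proposition \ref{key} on each of the $k$ intervals of monotonicity, extending $\tilde S$ by even reflections. If $\zeta\ne0$ vanishes at the $k$ copies of $x_*$, then $\tilde S\zeta\in H^1(0,L)$ and $Q(\zeta)\ge\mathcal Q(\zeta,\tilde S\zeta)>0$. So the index is at most $k$.

The nullity is zero for all $L>kL_*$, so the index does not depend on $L$. As $L\searrow kL_*$, we have $(z,y)\to(0,1/a)$. Hence $Q$ converges, after rescaling, to the form of the Neumann operator $-\partial_x^2-m_*$ on $(0,kL_*)$. This operator has $k$ negative eigenvalues, so the index equals $k$.

Finally, there are exactly $2n+4$ nonnegative steady states by Theorem \ref{thm1}. By Proposition \ref{omega}, every $\omega$-limit set is then a single one of them.\qed

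\section{Proof of Theorem \ref{thm3}}

Suppose that the theorem is false. By Proposition \ref{count}, there are parameters $(b_j,c_j,d_j)\to(b,c,1)$, where $(b,c)=(b_0,c_0)$, and degenerate increasing solutions $(u_j,v_j)$ on $[0,L_j]$. Let $(\varphi_j,\psi_j)$ be Neumann solutions of \eqref{lin} with supremum norm one. After passing to a subsequence, Lemma \ref{cpt}(b) leaves three cases.

\medskip\noindent
\emph{Case 1: $(u_j,v_j)$ converges to an increasing solution.} Then $(\varphi_j,\psi_j)$ converges along a subsequence, so the limit is degenerate. This contradicts Theorem \ref{thm1}.

\medskip\noindent
\emph{Case 2: $L_j\to L_*$ and $(u_j,v_j)\to(u^*,v^*)$.} We apply the Lyapunov--Schmidt reduction on $[0,1]$ with $(L,b,c,d)$ as parameters. The reflection $x\mapsto1-x$ makes the reduced equation odd in the amplitude $s$. It thus has the form $s\,F(s^2,L,b,c,d)=0$ with $F$ smooth. A nonconstant solution is degenerate only if $\partial_1F=0$ there.

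At the bifurcation point for $d=1$, transversality gives $\partial_LF\ne0$. Put $\vartheta=\pi x/L$ in the original variable $x$. Expanding \eqref{sp2} in powers of $s$, we obtain
\begin{gather*}
z=s\cos\vartheta+\frac{\gamma s^2}{m_*}\Bigl(-\frac12+\frac{\cos2\vartheta}{6}\Bigr)+O(s^3),\qquad
y=\frac1a+\frac{s^2}{4}\Bigl(1+\frac{\cos2\vartheta}{1+4m_*}\Bigr)+O(s^3),\\
\frac{\pi^2}{L^2}=m_*-s^2\Bigl\{\frac{5\gamma^2}{6m_*}+\frac14+\frac1{8(1+4m_*)}\Bigr\}+O(s^4).
\end{gather*}
The coefficient of $s^2$ in the last line is not zero. Hence $\partial_1F\ne0$ at the bifurcation point and in a neighborhood of it, a contradiction.

\medskip\noindent
\emph{Case 3: $L_j\to\infty$.} The inequalities of Lemma \ref{unst} imply $u_j(0)<u_j^*<u_j(L_j)$, where $(u_j^*,v_j^*)$ is the constant positive solution for $(b_j,c_j)$. Translate so that $u_j=u_j^*$ at the origin. A subsequence converges in $C^2_{\rm loc}$ to a monotone solution $(u,v)$ with $u(0)=u^*$. It is defined either on $\mathbb R$, or on a half-line with the Neumann conditions at the finite end.

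At an infinite end, $(u,v)$ tends to a constant solution. This cannot be $(0,0)$ by \eqref{ape}, nor $(u^*,v^*)$ by Lemma \ref{cpt}(a). So the limit is $(0,1)$ at $-\infty$ and $(1,0)$ at $+\infty$, and $u$ is positive and nonconstant. Also $v>0$. Otherwise the interval would have a finite left end, and $u$ would be concave and nondecreasing with $u'=0$ there, hence constant. In the half-line case we extend $(u,v)$ to $\mathbb R$ by reflection.

We claim that every bounded solution of \eqref{lin} on $\mathbb R$ is a multiple of $(u',v')$. The limiting systems at $\pm\infty$ are hyperbolic, with two positive and two negative exponents. Hence the solutions bounded on $(-\infty,0]$ form a two-dimensional space $V$. Moreover, a solution bounded on $[0,\infty)$ tends to zero together with its derivative.

Take solutions $X^{(i)}$ of \eqref{X} with $X^{(i)}(-i)>0$ and $|X^{(i)}(0)|=1$. A subsequence converges to a nonzero solution $X\ge0$ on $\mathbb R$, whose components are positive and increasing by (P). The corresponding pair $(\varphi,\psi)=(uX_1,vX_3)$ belongs to $V$. It is unbounded on $[0,\infty)$, because $X_2=u\varphi'-u'\varphi$ does not tend to zero. So the bounded solutions form a proper subspace of $V$, which proves the claim.

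Now write \eqref{lin} in the cooperative variables $(\varphi,-\psi)$. Its coefficient matrices at $(0,1)$ and $(1,0)$ are
\[
\begin{pmatrix}1-c&0\\ b&-1\end{pmatrix},\qquad\begin{pmatrix}-1&c\\0&1-b\end{pmatrix}.
\]
They map the positive vectors $(1,2b)$ and $(2c,1)$, respectively, to negative vectors. Fix a large $R$. By monotonicity and \eqref{ape}, for large $j$ the pair $(u_j,v_j)$ is close to one of these two states on each part of its interval where $|x|\ge R$. The maximum principle therefore holds on these parts, with the Neumann conditions at the outer ends. Consequently, the supremum of $|(\varphi_j,\psi_j)|$ over $|x|\le R$ is bounded away from zero. A subsequence then converges to a nonzero bounded solution $(\varphi,\psi)$ of \eqref{lin}.

In the half-line case, $(\varphi,\psi)$ extends evenly about the finite end, whereas $(u',v')$ is odd about it. This contradicts the claim.

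In the whole-line case, $u'>0>v'$ by the strong maximum principle. After a change of sign, the claim shows that $(\varphi_j,-\psi_j)$ is positive on $[-R,R]$ for large $j$. By the maximum principle it is nonnegative on the whole interval. Testing with the positive adjoint eigenfunction gives $\lambda_0=0$, which contradicts Lemma \ref{unst}. This proves Theorem \ref{thm3}.\qed

\end{document}
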